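\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Rough transport and continuity equations with vector fields of critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transport and continuity equations driven by a geometric rough path of any H\"older exponent $\gamma\in(0,1)$ are shown to be well posed for vector fields of class $\Lip^{1/\gamma}$, and this exponent is optimal. A superposition principle is proved for vector fields of class $\Lip^\theta$, for every $\theta>1/\gamma-1$.
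\end{abstract}

\tableofcontents

\section{Introduction}
Let $f=(f_1,\dots,f_d)$ be vector fields on $\R^n$ and write $\Gamma_i=f_i\cdot D_x$. This paper is about the \emph{transport equation}, with data at a terminal time $T>0$,
\begin{equation}\label{TE}
-\dd u_t=\sum_{i=1}^d\Gamma_iu_t\,\dd\bW^i_t,\qquad u_T=g,
\end{equation}
and the \emph{continuity equation}
\begin{equation}\label{CE}
\dd\rho_t+\sum_{i=1}^d\dv(f_i\rho_t)\,\dd\bW^i_t=0,\qquad\rho_0=\mu .
\end{equation}
Their characteristics are the solutions of
\begin{equation}\label{RDE}
\dd X_t=\sum_{i=1}^df_i(X_t)\,\dd\bW^i_t .
\end{equation}
If \eqref{RDE} generates a flow $\Phi_{st}$ from time $s$ to time $t$, the expected solutions are
\begin{equation}\label{formulas}
u_t=g\circ\Phi_{tT},\qquad\rho_t=(\Phi_{0t})_\#\mu .
\end{equation}
For a Lipschitz signal, all three problems are well posed when $f$ is Lipschitz. With less regularity they remain linked by Ambrosio's superposition principle \cite{Amb04,AGS08}, which represents every nonnegative solution of \eqref{CE} as an average of characteristics.

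For a rough path $\bW$ of H\"older exponent $\gamma$, the class that gives uniqueness for \eqref{RDE} is $\Lip^{1/\gamma}$, see \cite{Dav08,FV10}. The two partial differential equations have so far needed more. Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT21} solved them for every $\gamma$, assuming $2\lfloor1/\gamma\rfloor+1$ bounded derivatives of $f$. This loss comes from the duality argument. The equation \eqref{CE} is tested against functions with more than $1/\gamma$ derivatives, and the test function $g\circ\Phi_{tT}$ is much less regular than $f$. We show that no loss is necessary. The notions of solution are given in Definitions~\ref{def:CE} and~\ref{def:TE}, and they include those of \cite{BDFT21}.

\begin{thm}\label{thm:main}
Let $\bW$ be a weakly geometric rough path of H\"older exponent $\gamma\in(0,1)$ and let $f\in\Lip^{1/\gamma}$.
\begin{enumerate}
\item For every signed Radon measure $\mu$, the continuity equation has a unique measure-valued solution.
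\item For every locally H\"older $g$, the transport equation has a unique locally H\"older weak solution.
\item Suppose also that $\dv f_i\in\Lip^\theta$ for all $i$ and some $\theta>1/\gamma-1$. Then for every $g\in L^1_{\rm loc}$ the transport equation has a unique weak solution.
\end{enumerate}
The solutions are given by \eqref{formulas}. For every $\gamma$, statements 1 and 2 become false if $1/\gamma$ is replaced by any smaller exponent.
\end{thm}

The extra hypothesis in statement 3 holds if $f$ is divergence free, and also if $f\in\Lip^\beta$ for some $\beta>1/\gamma$. Below the critical exponent, solutions of \eqref{CE} are still described by characteristics.

\begin{thm}\label{thm:super}
Let $\gamma\in(0,1)$ and $f\in\Lip^\theta$ with $\theta>1/\gamma-1$.
\begin{enumerate}
\item Let $\bW$ be a weakly geometric $\gamma$-H\"older rough path. A family $(\rho_t)$ of nonnegative measures of bounded mass solves \eqref{CE} if and only if it is the family of time marginals of a finite nonnegative measure on the set of solutions of \eqref{RDE}.
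\item The following are equivalent, each being required for all such $\bW$ and all initial data: uniqueness for \eqref{RDE}; uniqueness for \eqref{CE} among probability measures; uniqueness for \eqref{CE} among signed Radon measures.
\end{enumerate}
\end{thm}

The condition $\theta>1/\gamma-1$ is the one under which \eqref{RDE} is known to have solutions. Examples of non-existence at $\theta=1/\gamma-1$ are given in \cite{Dav08}.

The main step is Proposition~\ref{prop:key}. We replace the local expansion that defines a solution by composition with a diffeomorphism $\Psi_{st}$, and we show that the resulting estimate improves by itself from smooth to \emph{Lipschitz} test functions. For nonnegative solutions this is a Wasserstein bound, from which the superposition principle follows by coupling. For signed solutions it allows a duality argument that needs no regularity of the flow.

\medskip
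\noindent{\bf Relation to existing works:}
Intrinsic notions of solution were introduced for $\gamma>1/3$ by Bailleul--Gubinelli \cite{BG17} and Diehl--Friz--Stannat \cite{DFS17}. In that range, uniqueness of $L^q$ solutions is known for vector fields with three bounded derivatives \cite{BG17,GLN26}. For arbitrary $\gamma$, the best earlier results that we know are \cite{BDFT21} for measures and the recent work of Nilssen--Vean \cite{NV26} for $L^2$ solutions, which assumes $f\in W^{\lfloor1/\gamma\rfloor+1,\infty}$. Theorem~\ref{thm:main} weakens both hypotheses for every $\gamma$. For $\gamma$ just below $1/2$, it asks for slightly more than two derivatives, against five in \cite{BDFT21} and three in \cite{NV26}. We do not know of an earlier superposition principle for \eqref{CE} under hypotheses that allow non-uniqueness for \eqref{RDE}.

The papers \cite{GLN26,NV26} also allow a DiPerna--Lions drift, and \cite{NV26} treats noise that does not factorise in time and space. We consider neither. We do not claim that $u$ is differentiable, as it is under the hypotheses of \cite{BDFT21}. We also leave open whether the exponent in statement 3 is optimal among divergence-free fields.

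Several tools are borrowed. Geodesic approximations come from Friz--Victoir \cite{FV10} and approximate flows from Bailleul \cite{Bai15}. Section~\ref{sec:RDE} adapts arguments of Davie \cite{Dav08}, and the counterexample in Section~\ref{sec:opt} is modelled on his examples for $\gamma>1/3$. In the classical setting, Ambrosio--Bernard \cite{AB08} studied signed solutions through curves running both forward and backward in time, and Caravenna--Crippa \cite{CC21} built Lipschitz test functions from a distance defined by such curves. Section~\ref{sec:signed} uses a discrete form of these two ideas.

\subsection*{Notations}
We fix $\gamma\in(0,1)$ and put $p=1/\gamma$ and $N=\lfloor p\rfloor$. After a linear change of time we may assume $T\le1$. As in \cite{BDFT21}, ``geometric'' means weakly geometric, and $A\underset{\sigma}{=}B$ stands for $|A-B|\lesssim|t-s|^\sigma$. Unless indicated otherwise, implicit constants depend only on dimensions, exponents, and the norms of $f$ and $\bW$.

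For $\beta>0$, let $m$ be the largest integer strictly below $\beta$. The space $\Lip^\beta$ has the norm
\[
\|\phi\|_\beta=\sum_{k\le m}\|D^k\phi\|_\infty+[D^m\phi]_{\beta-m},
\]
where $[\,\cdot\,]_\alpha$ is the $\alpha$-H\"older seminorm. In particular $\Lip^k=W^{k,\infty}$, and $[\phi]_1$ is the Lipschitz constant of $\phi$. We write $C_K^\infty$ for the smooth functions supported in a compact set $K$, and $B_R$ for the closed ball of radius $R$ about $0$.

Fix $\varrho\in C^\infty_{B_1}$ with integral one and vanishing moments of orders $1,\dots,N+1$. Put $\varrho_\lambda=\lambda^{-n}\varrho(\cdot/\lambda)$ and $\phi^\lambda=\varrho_\lambda*\phi$. For $\lambda\le1$, $0\le k<\beta\le N+1$ and $\beta'>0$ one has
\begin{equation}\label{moll}
\|D^k(\phi-\phi^\lambda)\|_\infty\lesssim\lambda^{\beta-k}\|\phi\|_\beta,\qquad
\|\phi^\lambda\|_{\beta'}\lesssim\lambda^{-(\beta'-\beta)_+}\|\phi\|_\beta .
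\end{equation}

\section{Rough paths}
From now on $f\in\Lip^\theta$ with $p-1<\theta\le p$. The upper bound is no restriction, since the spaces decrease with $\theta$. Note that $(\theta+1)\gamma>1$.

\subsection{Geometric rough paths}
For a word $w=i_1\cdots i_k$ in the letters $1,\dots,d$, let $|w|=k$, let $\bar w$ be the reversed word, and put
\[
\Gamma_w=\Gamma_{i_1}\cdots\Gamma_{i_k},\qquad F_w=\Gamma_w\,\id .
\]
The empty word gives the identity in both cases. We have $\Gamma_vF_w=F_{vw}$, and $F_w\in\Lip^{\theta+1-|w|}$ for $1\le|w|<\theta+1$.

Let $G^{(k)}$ be the free nilpotent group of step $k$ over $\R^d$, with its homogeneous norm. A \emph{geometric rough path} is a $\gamma$-H\"older path $\bW\colon[0,T]\to G^{(N)}$. We use two standard facts \cite[Chapters 7 and 9]{FV10}.
\begin{itemize}
\item (Lyons' extension theorem.) The path $\bW$ lifts to a $\gamma$-H\"older path in $G^{(N+1)}$, whose norm is controlled by that of $\bW$.
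\item (Chow's theorem.) Every $\mathbf g\in G^{(N+1)}$ is the signature of a Lipschitz path $Z\colon[0,1]\to\R^d$ with $|\dot Z|\lesssim\|\mathbf g\|$. That is, its coordinate at $w=i_1\cdots i_k$ equals $\int_{\tau_1<\dots<\tau_k}\dd Z^{i_1}_{\tau_1}\cdots\dd Z^{i_k}_{\tau_k}$.
\end{itemize}
Let $W^w_{st}$, for $|w|\le N+1$, be the coordinates of $\bW_{st}=\bW_s^{-1}\bW_t$. For times in any order,
\begin{equation}\label{chen}
|W^w_{st}|\lesssim|t-s|^{|w|\gamma},\qquad
W^w_{st}=\sum_{vv'=w}W^v_{sr}W^{v'}_{rt},\qquad
W^w_{ts}=(-1)^{|w|}W^{\bar w}_{st}.
\end{equation}
If $\ell\colon[0,T]\to[0,T]$ is Lipschitz, monotone or not, then $\bW\circ\ell$ is again a geometric rough path.

\subsection{Step maps}
Let $s<t$ and $\delta=|t-s|^\gamma$. Choose a path $Z$ with step-$(N+1)$ signature $\bW_{st}$ and $|\dot Z|\lesssim\delta$. Let $(\Theta_\tau)_{\tau\in[0,1]}$ be the flow of the vector field
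\[
V_\tau=\sum_if_i^\delta\,\dot Z^i_\tau ,
\]
and define the \emph{step map} $\Psi_{st}=\Theta_1$. It is a smooth, orientation-preserving diffeomorphism. Put $\Psi_{ts}=\Psi_{st}^{-1}$ and $\Psi_{ss}=\id$. The map $\Psi_{ts}$ is obtained in the same way from the reversed path, whose signature is $\bW_{ts}$. The estimates below therefore hold in both time directions.

\begin{lem}\label{lem:step}
Let $s\ne t$ and $\delta=|t-s|^\gamma$. Then
\begin{equation}\label{der}
\|D^k(\Psi_{st}-\id)\|_\infty\lesssim\delta^{1-(k-\theta)_+},\qquad0\le k\le N+2 .
\end{equation}
If $0<\beta\le\theta+1$ and $\phi\in\Lip^\beta$, then
\begin{equation}\label{taylor}
\Big\|\phi\circ\Psi_{st}-\sum_{|w|<\beta}\Gamma_w\phi\,W^w_{st}\Big\|_\infty\lesssim\delta^\beta\|\phi\|_\beta .
\end{equation}
For $\beta>1$, this also holds for $\phi=\id$, with right-hand side $\delta^\beta$.
\end{lem}

\begin{proof}
By \eqref{moll}, $\|D^kV_\tau\|_\infty\lesssim\delta^{1-(k-\theta)_+}$. We prove \eqref{der} for all $\Theta_\tau$ by induction on $k$. The cases $k=0,1$ follow from Gronwall's lemma. For $k\ge2$, the derivative $\partial_\tau D^k\Theta$ equals $DV(\Theta)D^k\Theta$ plus a sum of terms
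\[
D^lV(\Theta)(D^{k_1}\Theta,\dots,D^{k_l}\Theta),\qquad l\ge2,\quad k_1+\dots+k_l=k .
\]
The induction hypothesis gives $\|D^{k_i}\Theta\|_\infty\lesssim\delta^{-(k_i-1-\theta)_+}$. Since $x\mapsto(x-\theta)_+$ is superadditive on $[0,\infty)$ and $l+\sum(k_i-1)=k$, each term is $O(\delta^{1-(k-\theta)_+})$. Gronwall's lemma concludes the induction.

For \eqref{taylor}, let $m$ be the largest integer below $\beta$, so that $m\le N+1$. The case $m=0$ follows from \eqref{der}. Otherwise let $\Gamma^\delta_w$ be the operators built from $f^\delta$. Applying the chain rule $m$ times gives
\begin{equation}\label{iter}
\phi\circ\Psi_{st}-\sum_{|w|\le m}\Gamma^\delta_w\phi\,W^w_{st}
=\sum_{w=i_1\cdots i_m}\int_{\tau_1<\dots<\tau_m}\big((\Gamma^\delta_w\phi)\circ\Theta_{\tau_1}-\Gamma_w^\delta\phi\big)\,\dd Z^{i_1}_{\tau_1}\cdots\dd Z^{i_m}_{\tau_m}.
\end{equation}
For $|w|=m$ we have $\|\Gamma^\delta_w\phi\|_{\beta-m}\lesssim\|\phi\|_\beta$, so the right-hand side is $O(\delta^\beta\|\phi\|_\beta)$. Next, $\Gamma_w^\delta\phi-\Gamma_w\phi$ is a sum of products, each with one factor $D^k(f^\delta-f)$, $k\le|w|-1$, and with the other factors bounded. By \eqref{moll} it is $O(\delta^{\theta+1-|w|}\|\phi\|_\beta)$. This proves \eqref{taylor}. For $m\ge1$ only derivatives of $\phi$ were estimated, so $\phi=\id$ is allowed.
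\end{proof}

\begin{lem}\label{lem:almost}
If $s,r,t$ lie, in any order, in an interval of length $h$, then
\begin{equation}\label{almost}
\|\Psi_{rt}\circ\Psi_{sr}-\Psi_{st}\|_\infty\lesssim h^{(\theta+1)\gamma}.
\end{equation}
If $r=(s+t)/2$, then also $\|D(\Psi_{rt}\circ\Psi_{sr}-\Psi_{st})\|_\infty\lesssim|t-s|^{\theta\gamma}$.
\end{lem}

\begin{proof}
Apply \eqref{taylor} first to $\id$, and then to each $F_w$ with $\beta=\theta+1-|w|$. Up to errors $O(h^{(\theta+1)\gamma})$, this and \eqref{chen} give
\[
\Psi_{rt}\circ\Psi_{sr}\simeq\sum_{|w|<\theta+1}(F_w\circ\Psi_{sr})W^w_{rt}
\simeq\sum_{|vw|<\theta+1}F_{vw}W^v_{sr}W^w_{rt}
=\sum_{|w|<\theta+1}F_wW^w_{st}\simeq\Psi_{st}.
\]
Now let $r$ be the midpoint, $\delta=|t-s|^\gamma$ and $G=\Psi_{rt}\circ\Psi_{sr}-\Psi_{st}$. The composition is the time-two map of a vector field that obeys the same bounds as $V$, so it satisfies \eqref{der}. With $k=N+2$ we thus have $\|G\|_\infty\lesssim\delta^{\theta+1}$ and $\|D^kG\|_\infty\lesssim\delta^{\theta+1-k}$. The interpolation inequality $\|DG\|_\infty\lesssim\|G\|_\infty^{1-1/k}\|D^kG\|_\infty^{1/k}$ gives the claim.
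\end{proof}

\subsection{Dyadic compositions}
Given $s<t$, let $\cD_j$ be the partition of $[s,t]$ into $2^j$ equal intervals. For $I=[a,b]$ we write $|I|=b-a$ and $\Psi_I=\Psi_{ab}$, and we denote the left and right halves of $I$ by $I^-$ and $I^+$.

Composing all the steps of a fine partition may destroy regularity. We will only need to compose at most one step from each generation, and this is harmless.

\begin{lem}\label{lem:comp}
Let $h\le T$. For $j\ge1$, let $G_j$ be either the identity or a map $\Psi_{ab}(\cdot+x)+y$ with $|b-a|=2^{-j}h$ and $x,y\in\R^n$. Then $H_j=G_1\circ\dots\circ G_j$ satisfies
\[
\|DH_j^{-1}\|_\infty\lesssim1,\qquad\|D^kH_j\|_\infty\lesssim1\quad(1\le k<\theta+1),\qquad\|DH_j\|_\theta\lesssim1+j .
\]
\end{lem}

\begin{proof}
Write $\theta+1=m+\nu$ with $m$ an integer and $\nu\in(0,1]$, and put $\delta_j=(2^{-j}h)^\gamma$. By \eqref{der},
\[
\|D^k(G_j-\id)\|_\infty\lesssim\delta_j^\nu\quad(1\le k\le m),\qquad\|D^{m+1}G_j\|_\infty\lesssim\delta_j^{\nu-1}.
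\]
Interpolation gives $[D^mG_j]_\nu\lesssim1$. Let $a_j=\sum_{k=1}^m\|D^kH_j\|_\infty$ and $b_j=[D^mH_j]_\nu$. By Fa\`a di Bruno's formula, $D^kH_j$ equals $(D^kH_{j-1}\circ G_j)(DG_j)^{\otimes k}$ plus terms that contain a lower derivative of $H_{j-1}$ and a derivative of $G_j$ of order at least two. Hence
\[
a_j\le(1+C\delta_j^\nu)a_{j-1},\qquad b_j\le(1+C\delta_j^\nu)b_{j-1}+Ca_{j-1}.
\]
Since $\sum\delta_j^\nu\lesssim1$, we get $a_j\lesssim1$ and $b_j\lesssim1+j$. Finally, $\|DG_j^{-1}\|_\infty\le1+C\delta_j^\nu$ by \eqref{der}, which gives the bound on the inverse.
\end{proof}

\section{Rough Differential Equations}\label{sec:RDE}
The results of this section are essentially known \cite{Dav08}, \cite[Chapter 10]{FV10}. We prove them in the form needed later. Put
\[
E_{st}(x)=\sum_{|w|\le N}F_w(x)W^w_{st},\qquad\bar\kappa=\min\{\theta,N\}+1\in(p,N+1].
\]
By Lemma~\ref{lem:step}, $\Psi_{st}\underset{\bar\kappa\gamma}{=}E_{st}$ uniformly on $\R^n$.

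\begin{defn}[Davie]
A continuous path $X\colon[0,T]\to\R^n$ \emph{solves} \eqref{RDE} if there are $\sigma>1$ and $C$ such that $|X_t-E_{st}(X_s)|\le C|t-s|^\sigma$ for all $s<t$.
\end{defn}

\subsection{Approximate solutions}
A \emph{chain of mesh $h$} is a sequence $(t_k,x_k)_{k=0}^M$ in $[0,T]\times\R^n$ with $|t_{k+1}-t_k|\le h$. The times need not be monotone or distinct. The \emph{error} of the chain is
\[
\cE=\sum_{k<M}|x_{k+1}-\Psi_{t_kt_{k+1}}(x_k)| .
\]

\begin{lem}\label{lem:chain}
If $Mh\le L$, then for all $k\le l$,
\[
|x_l-\Psi_{t_kt_l}(x_k)|\le C_L\big(((l-k)h)^{(\theta+1)\gamma}+\cE\big).
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $D_{kl}$ and put $h_{kl}=(l-k)h$. For $k<m<l$, \eqref{der} and \eqref{almost} give
\[
D_{kl}\le D_{ml}+\big(1+Ch_{kl}^{\gamma\min\{\theta,1\}}\big)D_{km}+Ch_{kl}^{(\theta+1)\gamma}.
\]
Take $m=\lfloor(k+l)/2\rfloor$ and iterate until only pairs of adjacent indices remain. At depth $j$ at most $2^j$ pairs are split, and each has length at most $2^{1-j}(l-k)$. The product of the prefactors along any branch is therefore bounded in terms of $L$. The adjacent pairs contribute at most $C_L\cE$. The other terms contribute at most $C_L\sum_j2^j(2^{1-j}h_{kl})^{(\theta+1)\gamma}$, and this series converges.
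\end{proof}

\begin{prop}\label{prop:RDE}
\leavevmode
\begin{enumerate}
\item Every solution satisfies, for all $s,t$ and with constants that do not depend on the solution,
\begin{equation}\label{davie}
X_t\underset{(\theta+1)\gamma}{=}\Psi_{st}(X_s),\qquad X_t\underset{\bar\kappa\gamma}{=}E_{st}(X_s).
\end{equation}
\item Consider a sequence of chains with $M\to\infty$, mesh at most $L/M$, errors tending to zero, and bounded starting points. Interpolate $kT/M\mapsto(t_k,x_k)$ linearly. Then a subsequence converges uniformly on $[0,T]$ to a pair $(\ell,Y)$, where $\ell$ is Lipschitz and $Y$ solves \eqref{RDE} with driver $\bW\circ\ell$.
\item Through every point $(s,x)$ there passes a solution defined on $[0,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
1. For $s<t$, sample $X$ on uniform partitions of $[s,t]$. The errors of these chains tend to zero, so Lemma~\ref{lem:chain} gives \eqref{davie}. For $s>t$, use that $\Psi_{st}$ is the Lipschitz inverse of $\Psi_{ts}$.

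2. Lemma~\ref{lem:chain} gives
\begin{equation}\label{chainE}
|x_l-E_{t_kt_l}(x_k)|\le C_L\big(((l-k)/M)^{\bar\kappa\gamma}+\cE\big),\qquad
|x_l-x_k|\le C_L\big(((l-k)/M)^{\gamma}+\cE\big).
\end{equation}
The second bound and the Arzel\`a--Ascoli theorem give a convergent subsequence. The first bound passes to the limit because $E_{st}(x)$ is continuous in $(s,t,x)$.

3. On a uniform partition of $[0,T]$, start from $x$ at the grid point nearest to $s$ and apply the step maps in both directions. This gives chains with zero error, and statement 2 applies.
\end{proof}

By \eqref{davie}, the solutions form a closed subset of $C([0,T];\R^n)$, and those that meet a given compact set form a compact subset. Uniqueness for signed measures will follow from the condition
\begin{itemize}
\item[(U)] For every Lipschitz $\ell\colon[0,T]\to[0,T]$, solutions of \eqref{RDE} with driver $\bW\circ\ell$ are determined by their initial value.
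\end{itemize}

\begin{lem}\label{lem:U}
Under {\rm(U)}, exactly one solution $t\mapsto\Phi_{st}(x)$ passes through each point $(s,x)$. The map $\Phi_{st}(x)$ is continuous in $(s,t,x)$, and $\Phi_{rt}\circ\Phi_{sr}=\Phi_{st}$. Every solution $Y$ with driver $\bW\circ\ell$ is given by $Y_r=\Phi_{\ell(0)\ell(r)}(Y_0)$.
\end{lem}

\begin{proof}
If $X$ is a solution for $\bW$, then $X\circ\ell$ is a solution for $\bW\circ\ell$, by \eqref{davie}. Taking $\ell$ affine from $s$ to $T$, or from $s$ to $0$, gives uniqueness through $(s,x)$ and hence the flow property. Taking a general $\ell$ gives the last claim. Continuity follows from compactness and uniqueness.
\end{proof}

\subsection{The flow in the critical case}
In this subsection $\theta=p$. Given a solution $X$, we recentre the step maps along it:
\[
A_{st}(z)=\Psi_{st}(X_s+z)-\Psi_{st}(X_s).
\]
Let $r$ be the midpoint of $s$ and $t$. By \eqref{davie}, $X_r+A_{sr}(z)=\Psi_{sr}(X_s+z)+O(|t-s|^{1+\gamma})$. Since $D^2\Psi_{rt}$ is bounded by \eqref{der}, Lemma~\ref{lem:almost} yields
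\begin{equation}\label{recentre}
\|D(A_{rt}\circ A_{sr}-A_{st})\|_\infty\lesssim|t-s|,\qquad|A_{rt}\circ A_{sr}(z)-A_{st}(z)|\lesssim|t-s|\,|z| .
\end{equation}
The second bound follows from the first because all these maps fix the origin.

\begin{prop}\label{prop:crit}
Let $f\in\Lip^p$. There is $\alpha_0>0$, depending only on the norms of $f$ and $\bW$, such that any two solutions satisfy
\[
|Y_t-X_t|\lesssim|Y_s-X_s|^{\alpha_0}\qquad\text{whenever }s\le t\text{ and }|Y_s-X_s|\le1 .
\]
In particular, {\rm(U)} holds for every geometric rough path.
\end{prop}

\begin{proof}
Put $\Delta=Y-X$. Suppose that $|\Delta|\le2^{-k}$ on an interval $[s,t]$, with $k\ge1$. For a dyadic subinterval $I=[a,b]$, let $D_I=|\Delta_b-A_{ab}(\Delta_a)|$. By \eqref{davie}, \eqref{der} and \eqref{recentre},
\[
D_I\lesssim|I|^{1+\gamma},\qquad D_I\le D_{I^+}+(1+C|I|^\gamma)D_{I^-}+C|I|2^{-k}.
\]
Iterate the second inequality down to generation $J=\lceil pk\rceil$, and use the first one there. Each generation contributes $O(|t-s|2^{-k})$. Since $|A_{st}(z)-z|\lesssim|t-s|^\gamma|z|$, we obtain
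\[
|\Delta_t-\Delta_s|\lesssim2^{-k}\big(|t-s|^\gamma+k|t-s|\big).
\]
Thus $|\Delta|$ needs a time at least $c/k$ to grow from $2^{-k-1}$ to $2^{-k}$. Suppose it starts at or below $2^{-k_0}$ and later reaches $2^{-k_1}$, with $1\le k_1<k_0$. Then
\[
1\ge c\sum_{k=k_1}^{k_0-1}\frac1k\ge c\log\frac{k_0}{k_1},
\]
that is, $k_1\ge e^{-1/c}k_0$. This gives the claim with $\alpha_0=e^{-1/c}$ when $|\Delta_s|$ is small. Otherwise the claim follows from $|\Delta_t|\le|\Delta_s|+C$.
\end{proof}

\section{Rough continuity and transport}
\subsection{Continuity equation and Lipschitz test functions}

\begin{defn}\label{def:CE}
Let $(\rho_t)_{t\in[0,T]}$ be signed Radon measures with $\rho_0=\mu$ and $\sup_t|\rho_t|(K)<\infty$ for every compact $K$. We call $\rho$ a \emph{measure-valued solution} of \eqref{CE} if there is $\kappa\in(p,N+1]$ such that
\begin{equation}\label{weakCE}
\Big|\rho_t(\phi)-\sum_{|w|\le N}\rho_s(\Gamma_w\phi)W^w_{st}\Big|\le C_K|t-s|^{\kappa\gamma}\|\phi\|_\kappa
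\end{equation}
for all compact $K$, all $\phi\in C^\infty_K$ and all $s<t$.
\end{defn}

\begin{rem}\label{rem:kappa}
For $\kappa=N+1$, \eqref{weakCE} is a local form of the first of the estimates required in \cite{BDFT21}. Moreover, $\kappa$ can always be lowered to any $\kappa'\in(p,\kappa)$. To see this, put $\delta=|t-s|^\gamma$, apply \eqref{weakCE} to $\phi^\delta$, and estimate each term separately for $\phi-\phi^\delta$. By \eqref{moll}, both contributions are $O(\delta^{\kappa'}\|\phi\|_{\kappa'})$.
\end{rem}

Characteristics produce solutions. Indeed, if $X$ solves \eqref{RDE}, then \eqref{davie} and \eqref{taylor} give
\begin{equation}\label{ito}
\Big|\phi(X_t)-\sum_{|w|\le N}\Gamma_w\phi(X_s)W^w_{st}\Big|\lesssim|t-s|^{\bar\kappa\gamma}\|\phi\|_{\bar\kappa}.
\end{equation}
The left-hand side vanishes unless $X_0$ lies within a fixed distance of $\supp\phi$. Integrating \eqref{ito}, we see that the marginals of any finite measure on solutions satisfy Definition~\ref{def:CE}. Under (U), so does $(\Phi_{0t})_\#\mu$ for every signed Radon measure $\mu$.

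\begin{rem}
If $f\in\Lip^p$, then $\bar\kappa=N+1$. Applying \eqref{taylor} to $\Gamma_w\phi$ with $\beta=N+1-|w|$ shows that, for finite $\mu$, the solution $(\Phi_{0t})_\#\mu$ satisfies the whole graded family
\[
\rho_t(\Gamma_w\phi)\underset{(N+1-|w|)\gamma}{=}\sum_{|v|\le N-|w|}\rho_s(\Gamma_{vw}\phi)W^v_{st},\qquad|w|\le N,
\]
uniformly for $\phi$ bounded in $\Lip^{N+1}$. So existence holds in the stronger sense of \cite{BDFT21} as well.
\end{rem}

The next estimate is the basis of what follows.

\begin{prop}\label{prop:key}
There are constants $C$ and $R$, depending only on $f$ and $\bW$, with the following property. For every measure-valued solution $\rho$, every compactly supported Lipschitz function $\phi$ and all $s<t$,
\begin{equation}\label{key}
|\rho_t(\phi)-\rho_s(\phi\circ\Psi_{st})|\le C\,|t-s|^{(\theta+1)\gamma}\,[\phi]_1\,\sup_r|\rho_r|(\supp\phi+B_R).
\end{equation}
\end{prop}

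\begin{proof}
By approximation we may take $\phi$ smooth, and by Remark~\ref{rem:kappa} we may take $\kappa\le\theta+1$. For $I=[a,b]$ put
\[
R_I(\psi)=\rho_b(\psi)-\rho_a(\psi\circ\Psi_I),\qquad
Q_I(\psi)=\rho_a(\psi\circ\Psi_{I^+}\circ\Psi_{I^-}-\psi\circ\Psi_I).
\]
These satisfy the identity
\[
R_I(\psi)=R_{I^+}(\psi)+R_{I^-}(\psi\circ\Psi_{I^+})+Q_I(\psi).
\]
Define $\phi_{[s,t]}=\phi$ and, recursively, $\phi_{I^+}=\phi_I$ and $\phi_{I^-}=\phi_I\circ\Psi_{I^+}$. Then for every $J$,
\begin{equation}\label{dyadic}
R_{[s,t]}(\phi)=\sum_{I\in\cD_J}R_I(\phi_I)+\sum_{j<J}\sum_{I\in\cD_j}Q_I(\phi_I).
\end{equation}
For $I\in\cD_j$ we have $\phi_I=\phi\circ H_j$, with $H_j$ as in Lemma~\ref{lem:comp}. The chain rule gives
\[
[\phi_I]_1\lesssim[\phi]_1,\qquad\|\phi_I\|_\kappa\lesssim(1+j)\|\phi\|_\kappa .
\]
A step of generation $j$ moves points by $O(2^{-j\gamma})$. So all test functions in \eqref{dyadic} are supported in $K=\supp\phi+B_R$, for a fixed $R$.

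By \eqref{weakCE} and \eqref{taylor}, $|R_I(\psi)|\le C(\rho,K)|I|^{\kappa\gamma}\|\psi\|_\kappa$ for $\psi\in C_K^\infty$. The first sum in \eqref{dyadic} is therefore $O((1+J)2^{J(1-\kappa\gamma)})$, and it tends to zero as $J\to\infty$. By \eqref{almost},
\[
|Q_I(\phi_I)|\lesssim|I|^{(\theta+1)\gamma}[\phi]_1\sup_r|\rho_r|(K).
\]
Summing over $I$ and $j$ proves \eqref{key}.
\end{proof}

\subsection{Superposition principle}

\begin{proof}[Proof of Theorem~\ref{thm:super}, statement 1]
One implication follows from \eqref{ito}. For the other, let $\rho$ be a nonnegative solution of bounded mass. Multiplying by cutoffs $\chi(\cdot/L)$ and letting $L\to\infty$ extends \eqref{key} to bounded Lipschitz $\phi$. The choice $\phi=1$ shows that the mass is constant, so we may assume that each $\rho_t$ is a probability measure.

Let $M$ be a power of two, $h=T/M$ and $t_k=kh$. Apply Kantorovich--Rubinstein duality, for the distance $\min\{1,|x-y|\}$, to the measures $(\Psi_{t_kt_{k+1}})_\#\rho_{t_k}$ and $\rho_{t_{k+1}}$. By \eqref{key}, there is a coupling $\pi_k$ of $\rho_{t_k}$ and $\rho_{t_{k+1}}$ such that
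\[
\int\min\{1,|y-\Psi_{t_kt_{k+1}}(x)|\}\,\pi_k(\dd x,\dd y)\lesssim h^{(\theta+1)\gamma}.
\]
Gluing these couplings gives a random chain $(t_k,x_k)$ in which $x_k$ has law $\rho_{t_k}$. Its error satisfies
\[
\mathbb E\min\{1,\cE\}\lesssim Mh^{(\theta+1)\gamma}\longrightarrow0\qquad\text{as }M\to\infty .
\]

Let $P_M$ be the law of the linear interpolation of this chain. By \eqref{chainE}, its modulus of continuity at scale $\eta$ is $O((\eta+h)^\gamma+\cE)$. The initial law is always $\rho_0$, so $(P_M)$ is tight on $C([0,T];\R^n)$. Let $P$ be a limit point. Its marginals are $\rho_t$ at dyadic times, and hence at all times, because $t\mapsto\rho_t(\phi)$ is continuous for smooth compactly supported $\phi$.

For dyadic $s<t$ and $\epsilon>0$, consider the closed set of paths with
\[
|X_t-E_{st}(X_s)|\le C|t-s|^{\bar\kappa\gamma}+\epsilon .
\]
By \eqref{chainE}, its $P_M$-measure tends to one, so its $P$-measure is one. Intersecting countably many such sets and using continuity shows that $P$ is concentrated on solutions of \eqref{RDE}.
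\end{proof}

\subsection{Uniqueness for signed measures}\label{sec:signed}

\begin{thm}\label{thm:signed}
Assume {\rm(U)}. Then for every signed Radon measure $\mu$, the unique measure-valued solution of \eqref{CE} is $\rho_t=(\Phi_{0t})_\#\mu$.
\end{thm}

\begin{proof}
Existence follows from \eqref{ito}. For uniqueness, let $\rho$ be a solution with $\rho_0=0$. Fix $t_*\in(0,T]$ and a smooth compactly supported $g$ with $0\le g\le1$. It suffices to show that $\rho_{t_*}(g)=0$.

\emph{Step 1: test functions.} Fix $\eta>0$ and $0<\epsilon<(\theta+1)\gamma-1$. Let $h=t_*/M$ and $t_k=kh$. On $\{0,\dots,M\}\times\R^n$ we allow two kinds of moves:
\begin{itemize}
\item a \emph{jump} from $(k,x)$ to $(k,y)$, at cost $h^{-\epsilon}|x-y|$;
\item a \emph{step} between $(k,x)$ and $(k+1,\Psi_{t_kt_{k+1}}(x))$, in either direction, at cost $\eta h$.
\end{itemize}
Let $\mathsf c$ be the infimum of the total cost of finite sequences of moves joining two points. Define
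\[
\phi_k(x)=\sup_y\big(g(y)-\mathsf c((M,y),(k,x))\big)_+ .
\]
The triangle inequality for $\mathsf c$ gives
\begin{equation}\label{testf}
[\phi_k]_1\le h^{-\epsilon},\qquad\|\phi_{k+1}\circ\Psi_{t_kt_{k+1}}-\phi_k\|_\infty\le\eta h,\qquad\phi_M\ge g .
\end{equation}

\emph{Step 2: the limit $h\to0$.} A sequence of moves of cost less than one contains fewer than $1/(\eta h)$ steps. After merging consecutive jumps, it has at most $1+2/(\eta h)$ moves. Repeating the last point if necessary, we obtain a chain with exactly $\lceil1+2/(\eta h)\rceil$ links, of mesh $h$ and with error at most $h^\epsilon$.

Suppose that, along a sequence $h\to0$, such chains lead from $(M,y_h)$, with $y_h\in\supp g$, to $(k_h,x_h)$. By Proposition~\ref{prop:RDE} and Lemma~\ref{lem:U}, along a subsequence
\begin{equation}\label{limit}
y_h\to y,\qquad k_hh\to s,\qquad x_h\to\Phi_{t_*s}(y).
\end{equation}
This has two consequences. First, put
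\[
K=\{\Phi_{t_*s}(y):s\in[0,t_*],\ y\in\supp g\}+B_1 ,
\]
a compact set that does not depend on $\eta$. For small $h$ all the $\phi_k$ are supported in $K$, since otherwise \eqref{limit} would fail. Second, $\phi_M\to g$ uniformly. If not, there would be $c>0$ and chains as above with $k_h=M$ and $g(y_h)\ge g(x_h)+c$. But then $s=t_*$ in \eqref{limit}, so $x_h$ and $y_h$ have the same limit, a contradiction.

\emph{Step 3: duality.} Since $\rho_0=0$,
\[
\rho_{t_*}(\phi_M)=\sum_{k<M}\big(\rho_{t_{k+1}}(\phi_{k+1})-\rho_{t_k}(\phi_{k+1}\circ\Psi_{t_kt_{k+1}})\big)
+\sum_{k<M}\rho_{t_k}\big(\phi_{k+1}\circ\Psi_{t_kt_{k+1}}-\phi_k\big).
\]
By \eqref{key} and \eqref{testf}, for small $h$,
\[
|\rho_{t_*}(\phi_M)|\lesssim\big(h^{(\theta+1)\gamma-1-\epsilon}+\eta\big)\sup_r|\rho_r|(K+B_R).
\]
Letting $h\to0$ and then $\eta\to0$ gives $\rho_{t_*}(g)=0$.
\end{proof}

Together with Proposition~\ref{prop:crit}, this proves statement 1 of Theorem~\ref{thm:main}.

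\begin{proof}[Proof of Theorem~\ref{thm:super}, statement 2]
Uniqueness for \eqref{RDE} with every driver gives (U) for every driver, and hence uniqueness among signed measures. This contains uniqueness among probability measures. Finally, by \eqref{ito}, the Dirac masses carried by two different solutions of \eqref{RDE} with the same initial point give two different solutions of \eqref{CE}.
\end{proof}

\subsection{Rough transport equation}
In this subsection $f\in\Lip^p\subset W^{N,\infty}$. Let $L_i\phi=\dv(f_i\phi)$ and $L_w=L_{i_1}\cdots L_{i_k}$. The formal adjoint of $\Gamma_w$ is $\Gamma_w^*=(-1)^{|w|}L_{\bar w}$. For $|w|\le N$ it maps test functions to bounded functions, and by \eqref{chen}
\begin{equation}\label{adj}
\sum_{|w|\le N}\Gamma^*_w\phi\,W^w_{st}=\sum_{|w|\le N}L_w\phi\,W^w_{ts}.
\end{equation}

\begin{defn}\label{def:TE}
Let $u\colon[0,T]\to L^1_{\rm loc}$ satisfy $u_T=g$ and $\sup_t\|u_t\|_{L^1(K)}<\infty$ for every compact $K$. We call $u$ a \emph{weak solution} of \eqref{TE} if there is $\kappa\in(p,N+1]$ such that
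\begin{equation}\label{weakTE}
\Big|\langle u_s,\phi\rangle-\sum_{|w|\le N}\langle u_t,\Gamma_w^*\phi\rangle W^w_{st}\Big|\le C_K|t-s|^{\kappa\gamma}\|\phi\|_\kappa
\end{equation}
for all compact $K$, all $\phi\in C_K^\infty$ and all $s<t$. We call $u$ \emph{locally H\"older} if, for some $\alpha>0$, it is $\alpha$-H\"older on every compact subset of $[0,T]\times\R^n$. The same term is used for $g$.
\end{defn}

A regular solution in the sense of \cite{BDFT21} is a locally H\"older weak solution, as one sees by integrating its expansion against $\phi$. We start with integrable data, for which the problem reduces to a continuity equation in one more dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 3]
On $\R^{n+1}$, with coordinates $(x,z)$, consider
\[
\tilde f_i(x,z)=(f_i(x),\dv f_i(x)),\qquad\mathfrak m=e^{-z}\,\dd x\,\dd z .
\]
Then $\tilde f\in\Lip^\theta$ for some $\theta\in(p-1,p]$. For any driver, the $x$-component of a solution for $\tilde f$ solves \eqref{RDE}, and so it is unique. It determines the increments of the $z$-component up to $o(|t-s|)$, so that component is unique too. Thus $\tilde f$ satisfies (U) for every driver. Its flow $\tilde\Phi$ has $x$-component $\Phi$.

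Put $\Pi\psi(x)=\int\psi(x,z)e^{-z}\,\dd z$. Integration by parts in $z$ gives $\Pi\tilde\Gamma_i=L_i\Pi$, and hence $\Pi\tilde\Gamma_w=L_w\Pi$ for $|w|\le N$. Every test function on $\R^n$ has the form $\phi=\Pi(\phi\otimes\chi)$ for one fixed test function $\chi$. By \eqref{adj}, $u$ is therefore a weak solution if and only if $r\mapsto u_{T-r}\,\mathfrak m$ solves the continuity equation for $\tilde f$ with driver $\bW_{T-\cdot}$. By Theorem~\ref{thm:signed} and Lemma~\ref{lem:U}, this is equivalent to
\[
u_t\,\mathfrak m=(\tilde\Phi_{Tt})_\#(g\,\mathfrak m)\qquad\text{for all }t .
\]
This proves uniqueness. The constant function $1$ is a weak solution, so $\tilde\Phi_{Tt}$ preserves $\mathfrak m$. It follows that $\Phi_{tT}$ preserves Lebesgue null sets and that $(\tilde\Phi_{Tt})_\#(g\,\mathfrak m)=(g\circ\Phi_{tT})\,\mathfrak m$. Hence $u_t=g\circ\Phi_{tT}$ is a weak solution.
\end{proof}

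For a general $f\in\Lip^p$, the divergence is only in $\Lip^{p-1}$, and this reduction is not available. The H\"older continuity of $u$ supplies the missing regularity. For an orientation-preserving diffeomorphism $G$, put
\[
S_G\phi=(\phi\circ G)\det DG .
\]
This operator preserves integrals, and $S_GS_{G'}=S_{G'\circ G}$. Write $S_{st}=S_{\Psi_{ts}}$, so that $\langle v,S_{st}\phi\rangle=\langle v\circ\Psi_{st},\phi\rangle$.

\begin{lem}\label{lem:adj}
For each $\alpha\in(0,1]$ there is $\sigma>1$ such that, for $v\in\Lip^\alpha$, $\phi\in C_K^\infty$, $s<t$ and $r=(s+t)/2$,
\begin{align}
\Big|\Big\langle v,S_{st}\phi-\sum_{|w|\le N}\Gamma^*_w\phi\,W^w_{st}\Big\rangle\Big|&\le C_K|t-s|^\sigma\|v\|_\alpha\|\phi\|_p,\label{A1}\\
|\langle v,S_{rt}S_{sr}\phi-S_{st}\phi\rangle|&\le C_K|t-s|^\sigma\|v\|_\alpha\|\phi\|_1 .\label{A2}
\end{align}
\end{lem}

\begin{proof}
Let $\delta=|t-s|^\gamma$. We claim that both estimates hold if $|t-s|^\sigma\|v\|_\alpha$ is replaced by $\delta^{N+1}\|v\|_{N+1}$, and also if it is replaced by $\delta^p\|v\|_\infty$. Granting this, split $v=v^\lambda+(v-v^\lambda)$ to obtain the factor $(\delta^{N+1}\lambda^{-N-1}+\delta^p\lambda^\alpha)\|v\|_\alpha$. The choice $\lambda=\delta^\epsilon$, with $(N+1)(1-\epsilon)>p$, proves the lemma.

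The bounds with $\delta^{N+1}\|v\|_{N+1}$ follow by moving the operators onto $v$ and using \eqref{taylor} and \eqref{almost}. The bound with $\delta^p\|v\|_\infty$ in \eqref{A2} follows from Lemma~\ref{lem:almost}, since $\Psi_{rs}\circ\Psi_{tr}$ and $\Psi_{ts}$ differ by $O(\delta^p)$ together with their first derivatives.

It remains to prove this bound for \eqref{A1}. Let $\Theta$ and $Z$ be the flow and the path that define $\Psi_{ts}$, and let $L_w^\delta$ be built from $f^\delta$. Liouville's formula gives $\partial_\tau S_{\Theta_\tau}\psi=\sum_iS_{\Theta_\tau}(L_i^\delta\psi)\dot Z^i_\tau$. Let $m$ be the largest integer below $p$. Iterating as in \eqref{iter}, we find
\[
S_{st}\phi-\sum_{|w|\le m}L^\delta_w\phi\,W^w_{ts}
=\sum_{w=i_1\cdots i_m}\int_{\tau_1<\dots<\tau_m}\big(S_{\Theta_{\tau_1}}L^\delta_w\phi-L^\delta_w\phi\big)\,\dd Z^{i_1}_{\tau_1}\cdots\dd Z^{i_m}_{\tau_m}.
\]
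For $|w|=m$ we have $\|L_w^\delta\phi\|_{p-m}\lesssim\|\phi\|_p$. Also $|\Theta_\tau-\id|+|\det D\Theta_\tau-1|\lesssim\delta$. So the right-hand side is $O(\delta^p\|\phi\|_p)$ uniformly. By \eqref{moll}, $\|L^\delta_w\phi-L_w\phi\|_\infty\lesssim\delta^{p-|w|}\|\phi\|_p$ for $|w|\le m$. If $p$ is an integer, the remaining terms, with $|w|=N=p$, are themselves $O(\delta^p\|\phi\|_p)$. We conclude by \eqref{adj}.
\end{proof}

All functions paired with $v$ in the lemma are supported in a fixed neighbourhood of $K$. The lemma therefore applies to locally H\"older $v$ after a cutoff.

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 2]
We begin with two observations. Let $u$ be a weak solution that is locally $\alpha$-H\"older, with $\alpha\le1$. For $I=[a,b]$ put $S_I=S_{ab}$ and
\[
R_I(\phi)=\langle u_a,\phi\rangle-\langle u_b,S_I\phi\rangle=\langle u_a-u_b\circ\Psi_I,\phi\rangle .
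\]

First, there is $\sigma>1$ such that
\begin{equation}\label{apriori}
|R_I(\phi)|\le C(u,K)\,|I|^\sigma\|\phi\|_p,\qquad\phi\in C_K^\infty .
\end{equation}
To prove this, let $\delta=|I|^\gamma$ and $\lambda=\delta^{1-\epsilon}$ with $0<\epsilon<\alpha/p$. By \eqref{weakTE}, \eqref{A1} and \eqref{moll}, $R_I(\phi^\lambda)$ is $O((\delta^\kappa\lambda^{p-\kappa}+|I|^{\sigma'})\|\phi\|_p)$ for some $\sigma'>1$. By the H\"older continuity of $u$, $R_I(\phi-\phi^\lambda)$ is $O(\delta^\alpha\lambda^p\|\phi\|_p)$. Both $\delta^\kappa\lambda^{p-\kappa}$ and $\delta^\alpha\lambda^p$ are powers of $\delta$ with exponent larger than $p$, which gives \eqref{apriori}.

Second, put $\phi_{[s,t]}=\phi$, $\phi_{I^-}=\phi_I$ and $\phi_{I^+}=S_{I^-}\phi_I$. As in \eqref{dyadic},
\begin{equation}\label{dyadic2}
R_{[s,t]}(\phi)=\sum_{I\in\cD_J}R_I(\phi_I)+\sum_{j<J}\ \sum_{I=[a,b]\in\cD_j}\big\langle u_b,(S_{I^+}S_{I^-}-S_I)\phi_I\big\rangle .
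\end{equation}
For $I\in\cD_j$ we have $\phi_I=S_{H_j}\phi$, with $H_j$ as in Lemma~\ref{lem:comp}. Since $\theta=p>1$, that lemma bounds $DH_j$ and $D^2H_j$, and it gives
\begin{equation}\label{phiI}
\|\phi_I\|_\infty\lesssim\|\phi\|_\infty,\qquad\|\phi_I\|_1\lesssim\|\phi\|_1,\qquad\|\phi_I\|_p\lesssim(1+j)^{n+1}\|\phi\|_p .
\end{equation}

\medskip\noindent\emph{(Uniqueness)} Fix a solution $X$ of \eqref{RDE} and $s<T$. We show that $u_s(X_s)=u_T(X_T)$, which gives $u_s=g\circ\Phi_{sT}$. In this part, constants may depend on $u$ and $X$.

Replace $u_t$ by $\hat u_t=u_t(X_t+\cdot)$ and $S_{ab}$ by $\hat S_{ab}=S_{A_{ba}}$, and denote the new remainder by $\hat R_I$. The identity \eqref{dyadic2} and the bounds \eqref{phiI} hold for the new objects, with the same proofs. The map $X_a+A_{ba}(\cdot-X_b)$ differs from $\Psi_{ba}$ by the constant $X_a-\Psi_{ba}(X_b)$, which is $O(|I|^{1+\gamma})$ by \eqref{davie}. Hence \eqref{apriori} also holds for $\hat R_I$, after decreasing $\sigma$ if necessary.

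Apply \eqref{dyadic2} on $[s,T]$ with $\phi=\varrho_\lambda$. The maps $H_j$ now fix the origin, and their inverses are uniformly Lipschitz. So every $\phi_I$ is supported in $B_{C\lambda}$, and
\[
\|\phi_I\|_\infty\lesssim\lambda^{-n},\qquad[\phi_I]_1\lesssim\lambda^{-n-1}.
\]
The function $(\hat S_{I^+}\hat S_{I^-}-\hat S_I)\phi_I$ has integral zero and is supported in a ball of radius $O(\lambda)$. By \eqref{recentre}, it is bounded by $C|I|\lambda^{-n}$. Subtracting $\hat u_b(0)$ from $\hat u_b$, we see that its pairing with $\hat u_b$ is $O(|I|\lambda^\alpha)$. Therefore
\[
|\hat R_{[s,T]}(\varrho_\lambda)|\lesssim2^{-J(\sigma-1)}(1+J)^{n+1}\lambda^{-n-p}+J\lambda^\alpha .
\]
Take $\lambda=J^{-2/\alpha}$ and let $J\to\infty$. The right-hand side tends to zero. The functions $\varrho_\lambda$ and $\hat S_{sT}\varrho_\lambda$ have integral one, bounded $L^1$ norms, and supports shrinking to the origin. So the left-hand side tends to $|u_s(X_s)-u_T(X_T)|$.

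\medskip\noindent\emph{(Existence)} Let $f^{(q)}$ be the mollification of $f$ at scale $1/q$, let $\Phi^{(q)}$ be its flow, and put $u^{(q)}_t=g\circ\Phi^{(q)}_{tT}$. The $f^{(q)}$ are bounded in $\Lip^p$. By Proposition~\ref{prop:crit}, \eqref{davie} and the flow property, the functions $u^{(q)}$ and $u_t=g\circ\Phi_{tT}$ are locally H\"older, with exponent and constants independent of $q$.

By statement 3, $u^{(q)}$ is a weak solution for $f^{(q)}$. It therefore satisfies \eqref{apriori}, with a constant that may depend on $q$. By \eqref{phiI}, the first sum in \eqref{dyadic2} tends to zero as $J\to\infty$. The second sum is bounded by \eqref{A2} and \eqref{phiI}, uniformly in $q$. Adding \eqref{A1}, we obtain $\sigma>1$ and $C_K$, both independent of $q$, such that
\[
\Big|\langle u^{(q)}_s,\phi\rangle-\sum_{|w|\le N}\langle u^{(q)}_t,\Gamma_w^{(q)*}\phi\rangle W^w_{st}\Big|\le C_K|t-s|^\sigma\|\phi\|_p .
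\]

For $|w|\le N$ we have $F^{(q)}_w\to F_w$ uniformly. By the uniform estimate \eqref{davie}, the paths $\Phi^{(q)}_{t\,\cdot}(x)$ are equicontinuous and their limit points solve \eqref{RDE}. Uniqueness for \eqref{RDE} then gives $u^{(q)}\to u$ pointwise. Since $f\in W^{N,\infty}$, also $\Gamma^{(q)*}_w\phi\to\Gamma_w^*\phi$ boundedly and almost everywhere. Passing to the limit gives \eqref{weakTE} with $\kappa=\min\{\sigma p,N+1\}$.
\end{proof}

\subsection{Optimality of the exponent}\label{sec:opt}
The following example completes the proof of Theorem~\ref{thm:main}. Its driver is made of shrinking loops whose signatures are trivial up to level $N$.

\begin{prop}
Let $\gamma\in(0,1)$ and $p-1<\theta<p$. There are a geometric $\gamma$-H\"older rough path over $\R^2$ and vector fields $f_1,f_2\in\Lip^\theta(\R^2;\R^2)$, smooth away from the origin, with the following properties.
\begin{enumerate}
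\item Two different probability-valued solutions of \eqref{CE} start from the Dirac mass at the origin.
\item For some smooth compactly supported $g$, no continuous $u$ with $u_T=g$ satisfies \eqref{weakTE}, even if only test functions supported away from the origin are used.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The driver.} By Chow's theorem there is a Lipschitz path $\xi\colon[0,1]\to\R^2$, with $\xi_0=0$, whose step-$(N+1)$ signature is $\exp(\mathrm{ad}_{e_1}^Ne_2)$. It is a loop, its step-$N$ signature is trivial, and $\int_0^1(\xi^1)^N\,\dd\xi^2=N!$.

Choose $\beta$ with $\theta<1/\beta<p$. Put $\delta_k=k^{-\beta}$ and $t_k=\sum_{j\ge k}\delta_j^p$, which is finite. Let $T=t_{k_0}$, where $k_0$ is large and chosen below. Any other horizon is obtained by rescaling time. Set $W_0=0$ and
\[
W_t=\delta_k\,\xi\big((t-t_{k+1})/\delta_k^p\big),\qquad t\in[t_{k+1},t_k],\quad k\ge k_0 .
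\]
For such $t$, let $\bW_t$ be the step-$N$ signature of $W$ on $[t_{k+1},t]$, and let $\bW_0$ be the identity. Then $\bW$ equals the identity at every $t_k$. Within $[t_{k+1},t_k]$, the length of $W$ between times $s$ and $t$ is at most $C\delta_k^{1-p}|t-s|\le C|t-s|^\gamma$. Hence $\bW$ is $\gamma$-H\"older on $[0,T]$.

\emph{The vector fields.} Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$. Put
\[
\omega(x,y)=x^Ny^{\theta-N}\chi(x/y)\quad(y>0),\qquad\omega(x,y)=0\quad(y\le0).
\]
This function is homogeneous of degree $\theta$ and smooth away from the origin, so it is locally of class $\Lip^\theta$. Multiply it by a smooth cutoff equal to one on $[-1,1]^2$, and take $f_1=(1,0)$ and $f_2=(0,\omega)$.

\emph{Two characteristics.} Let $\nu=N+1-\theta>0$ and $I_t=\int_0^t(W^1)^N\,\dd W^2$. The integral converges absolutely because $\beta(N+1)>1$. For $t\in[t_{k+1},t_k]$ and large $k$,
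\[
I_t=N!\sum_{j>k}\delta_j^{N+1}+O(\delta_k^{N+1})\asymp k\,\delta_k^{N+1}.
\]
Put $Y_t=(\nu I_t)^{1/\nu}$. Then $Y_t\to0$ as $t\to0$, while $(Y_t/\delta_k)^\nu\asymp k^{1-\beta\theta}\to\infty$. For $k_0$ large enough we therefore have $Y_t>0$ and $|W^1_t|\le Y_t\le1$ on $(0,T]$. On this interval
\[
\dd Y=Y^{\theta-N}(W^1)^N\,\dd W^2=\omega(W^1,Y)\,\dd W^2 .
\]

Thus $(W^1,Y)$ and $(W^1,0)$ are classical solutions of \eqref{RDE} on every $[\epsilon,T]$ with $\epsilon>0$. There $W$ is Lipschitz and $\bW$ is its canonical lift, so they are also solutions in Davie's sense. The constants in \eqref{davie} do not depend on $\epsilon$, so both paths are solutions on $[0,T]$. They both start at the origin, and the Dirac masses that they carry prove statement 1.

For statement 2, suppose that $u$ exists. Since $W$ is locally Lipschitz on $(0,T]$, \eqref{weakTE} implies that $u$ is a distributional solution of the classical transport equation on $(0,T)\times(\R^2\setminus\{0\})$. The vector fields are smooth there, so the continuous function $u$ is constant along characteristics that avoid the origin. Apply this to $(W^1,Y)$ and to $(W^1,-\eta)$ with $\eta>0$. Since $W_0=W_T=0$, we get
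\[
u_0(0,0)=g(0,Y_T),\qquad u_0(0,-\eta)=g(0,-\eta).
\]
Letting $\eta\to0$ gives $g(0,0)=g(0,Y_T)$. As $Y_T>0$, this fails for a suitable $g$.
\end{proof}

\begin{thebibliography}{BDFT21}

\bibitem[AB08]{AB08} L.~Ambrosio and P.~Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 237--245.

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Amb04]{Amb04} L.~Ambrosio, \emph{Transport equation and Cauchy problem for BV vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem[Bai15]{Bai15} I.~Bailleul, \emph{Flows driven by rough paths}, Rev. Mat. Iberoam. \textbf{31} (2015); arXiv:1203.0888.

\bibitem[BDFT21]{BDFT21} C.~Bellingeri, A.~Djurdjevac, P.~K. Friz and N.~Tapia, \emph{Transport and continuity equations with (very) rough noise}, Partial Differ. Equ. Appl. \textbf{2} (2021); arXiv:2002.10432.

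\bibitem[BG17]{BG17} I.~Bailleul and M.~Gubinelli, \emph{Unbounded rough drivers}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017); arXiv:1501.02074.

\bibitem[CC21]{CC21} L.~Caravenna and G.~Crippa, \emph{A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation}, Comm. Partial Differential Equations \textbf{46} (2021); arXiv:1812.06817.

\bibitem[Dav08]{Dav08} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008); arXiv:0710.0772.

\bibitem[DFS17]{DFS17} J.~Diehl, P.~K. Friz and W.~Stannat, \emph{Stochastic partial differential equations: a rough paths view on weak solutions via Feynman--Kac}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017); arXiv:1412.6557.

\bibitem[FV10]{FV10} P.~K. Friz and N.~B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

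\bibitem[GLN26]{GLN26} L.~Galeati, J.-M. Leahy and T.~Nilssen, \emph{On the well-posedness of (nonlinear) rough continuity equations}, J. Differential Equations \textbf{462} (2026), 114124.

\bibitem[NV26]{NV26} T.~Nilssen and J.~P. Vean, \emph{Higher order unbounded rough drivers}, arXiv:2609.05353, 2026.

\end{thebibliography}
\end{document}
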